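\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\bf e}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[A short proof of regularity over bumpy boundaries]{A short proof of the mesoscopic regularity and of the local wall law for stationary flows over bumpy boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.}\, We give a short proof of two theorems of Higaki and Prange on stationary Navier-Stokes flows of arbitrary size above a rapidly oscillating Lipschitz wall: the mesoscopic Lipschitz estimate, and the polynomial approximation with its local wall law. The flow is compared with a Stokes flow over a flat wall. The error is estimated by duality, using the dual solution translated upward by the height of the bumps as a test function. This replaces both the compactness method of the original proof and the higher integrability theory of the later ones. A boundary layer is needed only for the periodic wall law, and it comes from the Riesz representation theorem.

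\section{Introduction}

The subject of this paper is the behavior of a viscous incompressible fluid near a wall with bumps of size $\ep$, at scales larger than $\ep$. The gradient of the velocity may be unbounded near a Lipschitz wall. Nevertheless its averages over boxes larger than the bumps are bounded independently of $\ep$, as if the wall were flat. We show that this follows in a few pages from the classical theory of the Stokes system.

Let $\gamma\in W^{1,\infty}(\R^2)$ take its values in $(-1,0)$, and put $L=\|\nabla\gamma\|_{L^\infty(\R^2)}$. For $\ep,r\in(0,1]$ define
\begin{align*}
B^\ep_{r,+}&=\{x\in\R^3~|~x'\in(-r,r)^2,\ \ 0<x_3-\ep\gamma(x'/\ep)<r\}\,,\\
\Gamma^\ep_r&=\{x\in\R^3~|~x'\in(-r,r)^2,\ \ x_3=\ep\gamma(x'/\ep)\}\,.
\end{align*}
The equations are
\begin{equation}\tag{NS$^\ep$}\label{NS}
\left\{
\begin{array}{ll}
-\Delta u^\ep+u^\ep\cdot\nabla u^\ep+\nabla p^\ep=0&\mbox{in}\ B^\ep_{1,+}\\
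\nabla\cdot u^\ep=0&\mbox{in}\ B^\ep_{1,+}\\
u^\ep=0&\mbox{on}\ \Gamma^\ep_1\,.
\end{array}
\right.
\end{equation}

Uniform estimates for such problems have been obtained in two ways. The first is the compactness method of Avellaneda and Lin \cite{AL}. It was adapted to bumpy boundaries by G\'erard-Varet \cite{G} and by Kenig and Prange \cite{KP1,KP2}, and it is the method by which Higaki and Prange \cite{HP} proved the two theorems below. Their proof first constructs a boundary layer corrector over a wall with no structure. This requires a Dirichlet-to-Neumann operator on uniformly local spaces and Saint-Venant estimates, in the manner of \cite{GM}.

The second way is the quantitative excess decay method of Armstrong and Smart \cite{AS} and Shen \cite{S}. It was carried over to rough boundaries by Gu and Zhuge \cite{GZ} and by Zhuge \cite{Z} for linear systems, and by Higaki, Prange and Zhuge \cite{HPZ} for \eqref{NS}. Here the Lipschitz estimate needs no corrector. Instead, the comparison with a flat problem rests on a Meyers estimate. In \cite{HPZ} this is upgraded to a large-scale Calder\'on-Zygmund estimate by a real variable argument, and the integrability of the nonlinear term is then bootstrapped. The $C^{1,\mu}$ estimate of \cite{HPZ} uses correctors, which are built from the Green function of the rough domain.

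Our proof is of the second kind, but it uses no integrability of $\nabla u^\ep$ beyond $L^2$, and no corrector unless $\gamma$ is periodic.

\subsection*{Outline and novelty of our results}

The following statements contain Theorems 1 and 2 of \cite{HP}.

\begin{theorem}[mesoscopic Lipschitz estimate]\label{thm1}
Let $0<\ep\le r\le1$ and $M\in(0,\infty)$. If $u^\ep\in H^1(B^\ep_{1,+})^3$ is a weak solution of \eqref{NS} and
\begin{equation}\label{hyp}
\bigg(\fint_{B^\ep_{1,+}}|u^\ep|^2\bigg)^{\frac12}\le M\,,
\end{equation}
then, with a constant $C$ depending only on $L$,
\begin{equation}\label{lip}
\bigg(\fint_{B^\ep_{r,+}}|u^\ep|^2\bigg)^{\frac12}\le C(M+M^{12})\,r\,.
\end{equation}
\end{theorem}

For the second theorem we define, when $\ep\le r\le\frac14$ and $j\in\{1,2\}$,
\begin{equation}\label{coef}
c^\ep_{r,j}=\frac{3}{r^5}\int_{(-r,r)^2\times(0,r)}\Big(x_3-\frac r2\Big)u^\ep_j(x)\dd x\,.
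\end{equation}
When $r>\frac14$ we put $c^\ep_{r,j}=0$.

\begin{theorem}[polynomial approximation]\label{thm2}
Let $\mu\in(0,1)$, and let $\ep$, $r$, $M$, $u^\ep$ be as in Theorem \ref{thm1}. The following estimates hold with a constant $C$ depending only on $L$ and $\mu$.

\noindent{\rm (i)} With no further assumption on $\gamma$,
\begin{equation}\label{poly1}
\bigg(\fint_{B^\ep_{r,+}}\Big|u^\ep-\sum_{j=1}^2c^\ep_{r,j}\,x_3\e_j\Big|^2\bigg)^{\frac12}
\le C(M+M^{24})\big(r^{1+\mu}+\ep^{\frac12}r^{\frac12}\big)\,.
\end{equation}
{\rm (ii)} If $\gamma$ is $2\pi$-periodic in both variables, there are vectors $\alpha^{(1)},\alpha^{(2)}\in\R^2\times\{0\}$, determined by $\gamma$ alone and of length at most $1$, such that
\begin{equation}\label{poly2}
\bigg(\fint_{B^\ep_{r,+}}\Big|u^\ep-\sum_{j=1}^2c^\ep_{r,j}\big(x_3\e_j+\ep\alpha^{(j)}\big)\Big|^2\bigg)^{\frac12}
\le C(M+M^{24})\big(r^{1+\mu}+\ep^{\frac32}r^{-\frac12}\big)\,.
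\end{equation}
\end{theorem}

\begin{remark}
(i) In \cite{HP} the estimates are stated for $\ep/\ep_0\le r\le1$, with $\ep_0$ small depending on $M$, and with constants that increase with $M$ and vanish as $M\to0$. Here any $\ep_0\in(0,1)$ will do, and the constants visibly have these two properties. Polynomial dependence on the size of the solution was first obtained in \cite{HPZ}.

\noindent(ii) The proof also bounds the mean of $|\nabla u^\ep|^2$ over $B^\ep_{r,+}$ for $\ep\le r\le\frac14$; see \eqref{grad}.

\noindent(iii) The paper \cite{HPZ} treats John domains, the pressure, and $C^{2,\mu}$ estimates. We do not address these extensions.
\end{remark}

\begin{remark}[relation with the wall law]
Let $A$ be the $2\times2$ matrix whose columns are the horizontal parts of $\alpha^{(1)}$ and $\alpha^{(2)}$. It is symmetric and positive definite by Proposition \ref{prop.per}. The polynomial $P$ subtracted in \eqref{poly2} is a shear flow which satisfies Navier's condition $P'=\ep A\,\partial_3P'$, $P_3=0$ on $\{x_3=0\}$. Thus \eqref{poly2} is a local form of the wall law of \cite{APV,JM}. As in the proof in \cite{HP}, the vectors $\alpha^{(j)}$ are the limits at infinity of the boundary layers. They depend on the function $\gamma$, and not merely on its norm.
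\end{remark}

\subsection*{Difficulties and strategy}

There are two difficulties: the roughness of the wall and the size of the solution.

For the first one, we follow \cite{Z,HPZ} in extending the flow by zero and comparing it with the Stokes flow $w$ that has the same boundary values in a slightly larger domain, with flat bottom $\{x_3=-\ep\}$. An estimate of the difference in the energy norm requires knowing that little energy lies near the wall. This is where higher integrability enters those works. We estimate the difference in $L^2$ by duality. The dual solution $\zeta$ lives in a smooth domain, so it belongs to $H^2$. It is not a test function for the rough problem, but $\zeta(\cdot-\ep\e_3)$ is one. The translation preserves the divergence-free condition, and it changes $\nabla\zeta$ by $O(\ep^{1/2})$ in $L^2$. The exponent $\frac12$ is exactly the one in \eqref{poly1}, so this estimate also needs no corrector.

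For the second one, we regard $u^\ep\otimes u^\ep$ as a source term. By the Sobolev inequality and the $H^1$ bound at scale $1$, its size relative to $\nabla u^\ep$ at scale $r$ is $O(r^{1/2})$. Hence a suitable norm of the solution grows by a factor at most $1+O((\ep/r)^{1/2}+r^{1/2})$ from one scale to the next. The product of these factors is bounded, and Theorem \ref{thm1} follows.

The individual devices are known. The duality argument is that of Aubin and Nitsche (see \cite[Section 3.2]{C}), and translations are a standard tool for domain perturbation (see Savar\'e and Schimperna \cite{SS}). The iteration is of Campanato type, as in \cite{AS,S}. The Caccioppoli inequality is a variant of those in \cite{GiMo} and \cite[Appendix B]{HP}, and the periodic cell problem is classical \cite{APV,JM}. What we believe to be new is the use of the translated dual solution in this problem, and the resulting short proof.

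\subsection*{Outline of the paper}

Section \ref{sec.pre} lists the three classical facts on which the proof relies. Section \ref{sec.bl} introduces the model flows; only its first subsection is needed for Theorem \ref{thm1} and Theorem \ref{thm2} (i). Section \ref{sec.stokes} contains the comparison argument, and Section \ref{sec.main} the proofs of the theorems. The Caccioppoli inequality is proved in Appendix \ref{app}.

\subsection*{Notations}

We write $x=(x',x_3)$ and $x_3^+=\max\{x_3,0\}$, and we identify $a\in\R^2$ with $(a,0)\in\R^3$. Our conventions for matrices are $(\nabla v)_{ij}=\partial_jv_i$ and $(a\otimes b)_{ij}=a_ib_j$. We set
\[
\Omega^\ep=\{x_3>\ep\gamma(x'/\ep)\}\,,\qquad\text{so that}\qquad\{x_3>0\}\subset\Omega^\ep\subset\{x_3>-\ep\}\,,
\]
and
\[
Q_r=(-r,r)^3\,,\qquad Q_r^+=Q_r\cap\{x_3>0\}\,,\qquad S_r=Q_r\cap\{x_3>-\ep\}\,.
\]
Note that $B^\ep_{r,+}\subset S_r$ for $r\ge\ep$. The symbol $\|f\|_r$ always denotes the quadratic mean
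\[
\|f\|_r=\Big(\fint_{Q_r}|f|^2\Big)^{\frac12}\,.
\]
The divergence-free fields in $C_0^\infty(D)^3$ and $H^1_0(D)^3$ form the spaces $C^\infty_{0,\sigma}(D)$ and $H^1_{0,\sigma}(D)$; their elements are extended by zero. A weak solution of \eqref{NS} is a divergence-free $u^\ep\in H^1(B^\ep_{1,+})^3$ with zero trace on $\Gamma^\ep_1$ such that
\[
\int\nabla u^\ep\cdot\nabla\varphi=-\int(u^\ep\cdot\nabla u^\ep)\cdot\varphi\qquad\text{for all }\varphi\in C^\infty_{0,\sigma}(B^\ep_{1,+})\,.
\]
Constants $C$ depend only on $L$, and in Section \ref{sec.main} also on $\mu$.

\section{Preliminaries}\label{sec.pre}

\subsection{Classical facts}

Besides the basic theory of Sobolev spaces, we use the following results.

\smallskip
\noindent{\bf (F1)} \emph{Let $t\ge\ep$ and $D=Q_t\cap\Omega^\ep$. Then $C^\infty_{0,\sigma}(D)$ is dense in $H^1_{0,\sigma}(D)$. For each $f\in L^2(D)$ with zero mean there is $z\in H^1_0(D)^3$ with $\nabla\cdot z=f$ and $\|\nabla z\|_{L^2(D)}\le C\|f\|_{L^2(D)}$.}

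Density holds in every bounded Lipschitz domain \cite[Chapter I, Theorem 1.6]{T}. The second assertion is Bogovskii's theorem \cite[Theorem III.3.1]{Ga}. Its constant is invariant under dilations and depends only on $L$. Indeed, $D$ is a union of $N(L)$ overlapping vertical columns of width $c(L)t$, each of them star-shaped with respect to a ball of comparable radius at height $t/2$.

\smallskip
\noindent{\bf (F2)} \emph{Let $G$ be a bounded smooth domain and $f\in L^2(G)^3$. The solution $\zeta\in H^1_{0,\sigma}(G)$ of $\int\nabla\zeta\cdot\nabla\varphi=\int f\cdot\varphi$ for all $\varphi\in H^1_{0,\sigma}(G)$ satisfies $\|\zeta\|_{H^2(G)}\le C(G)\|f\|_{L^2(G)}$.}

This is Cattabriga's estimate \cite[Theorem IV.6.1]{Ga}.

\smallskip
\noindent{\bf (F3)} \emph{Let $w\in H^1(Q^+_{1/2})^3$ be divergence-free and vanish on $\{x_3=0\}$, and let $\int\nabla w\cdot\nabla\varphi=0$ for all $\varphi\in C^\infty_{0,\sigma}(Q^+_{1/2})$. Then $\|w\|_{C^2(\overline{Q^+_{1/4}})}\le C\|\nabla w\|_{L^2(Q^+_{1/2})}$.}

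This is the local regularity of Stokes flows at a flat wall \cite[Theorems IV.4.1 and IV.5.1]{Ga}, with the pressure normalized to have zero mean, followed by the Sobolev embedding.

\subsection{Flows with a source}

Let $r\ge\ep$ and $F\in L^2(Q_r)^{3\times3}$. We call $v\in H^1(Q_r)^3$ a \emph{flow in $Q_r$ with source $F$} if $\nabla\cdot v=0$, $v=0$ outside $\Omega^\ep$, and
\begin{equation}\label{flow}
\int\nabla v\cdot\nabla\varphi=\int F\cdot\nabla\varphi\qquad\text{for all }\varphi\in C^\infty_{0,\sigma}(Q_r\cap\Omega^\ep)\,.
\end{equation}
By (F1), \eqref{flow} then holds for all $\varphi\in H^1_{0,\sigma}(Q_r\cap\Omega^\ep)$. The notion is linear in $(v,F)$. It is also invariant under scaling: $r^{-1}v(r\,\cdot)$ is a flow in $Q_1$ with source $F(r\,\cdot)$, with $\ep$ replaced by $\ep/r$.

A flow vanishes on the bottom face of $Q_r$, so the Poincar\'e and Sobolev inequalities give
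\begin{equation}\label{sob}
\|v\|_r\le\Big(\fint_{Q_r}|v|^6\Big)^{\frac16}\le Cr\|\nabla v\|_r\,,\qquad\|v\otimes v\|_r\le Cr^2\|\nabla v\|_r^2\,.
\end{equation}
The next lemma is proved in Appendix \ref{app}.

\begin{lemma}[Caccioppoli inequality]\label{lem.cacc}
Let $r\ge2\ep$ and $\lambda\ge0$. If $v$ is a flow in $Q_r$ with source $F+\lambda\,v\otimes v$, then
\[
\|\nabla v\|_{r/2}\le C\big(r^{-1}\|v\|_r+\|F\|_r+\lambda^2r\|v\|_r^3\big)\,.
\]
\end{lemma}

\section{Shear flows and the boundary layer corrector}\label{sec.bl}

\subsection{General case}

For $a\in\R^2$, the field $x_3^+a$ is divergence-free and vanishes outside $\Omega^\ep$. If $\varphi\in C_0^\infty(\Omega^\ep)^3$, the integral of $a\cdot\partial_3\varphi$ over $\{x_3>-\ep\}$ is zero. Hence $x_3^+a$ is a flow in every $Q_r$, $r\ge\ep$, with source
\begin{equation}\label{Fa}
F_a=-\one_{\{-\ep<x_3<0\}}\,a\otimes\e_3\,,\qquad\|F_a\|_r\le(\ep/r)^{\frac12}|a|\,.
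\end{equation}
Note also that $\|\nabla(x_3^+a)\|_r=|a|/\sqrt2$ for every $r$.

\subsection{Periodic case}

If $\gamma$ is $2\pi$-periodic, the source $F_a$ can be removed. Let $\T=\R/2\pi\Z$ and $\Pi=\T^2\times(-1,\infty)$. Let $X$ be the space of divergence-free $V\in H^1_{loc}(\T^2\times\R)^3$ which vanish on $\{y_3\le\gamma(y')\}$ and satisfy $\nabla V\in L^2(\Pi)$. It is a Hilbert space for the norm $\|\nabla V\|_{L^2(\Pi)}$. By the Riesz theorem there is a unique $V_a\in X$ such that
\begin{equation}\label{cell}
\int_\Pi\nabla V_a\cdot\nabla\varphi=\int_{\T^2\times(-1,0)}a\cdot\partial_3\varphi\qquad\text{for all }\varphi\in X\,.
\end{equation}
It depends linearly on $a$, and $\|\nabla V_a\|_{L^2(\Pi)}\le2\pi|a|$.

\begin{proposition}\label{prop.per}
There is a symmetric positive definite $2\times2$ matrix $A$, of operator norm at most $1$, such that $\|V_a-Aa\|_{L^2(\Pi)}\le C|a|$ for all $a\in\R^2$.
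\end{proposition}

\begin{proof}
Let $\overline V_a(y_3)$ be the mean of $V_a$ over $\T^2$. Its third component is constant because $\nabla\cdot V_a=0$, and so it is zero. Define $Aa=\overline V_a(0)\in\R^2$. Then $|Aa|\le(2\pi)^{-1}\|\nabla V_a\|_{L^2(\Pi)}\le|a|$.

For $j\in\{1,2\}$ and $\chi\in C_0^\infty(0,\infty)$, take $\varphi=\big(\int_{-\infty}^{y_3}\chi\big)\e_j$ in \eqref{cell}. This gives $\int\chi\,\partial_3\overline V_a=0$, so that $\overline V_a=Aa$ for all $y_3>0$. The estimate now follows from the Poincar\'e inequality, applied on $\T^2$ for $y_3>0$ and in the vertical direction for $-1<y_3<0$.

Finally, $\varphi=V_b$ in \eqref{cell} gives $4\pi^2a\cdot Ab=\int_\Pi\nabla V_a\cdot\nabla V_b$. If $a\ne0$, then $V_a\neq0$: take $\varphi=\eta(y_3)a$ with $\eta=0$ on $(-\infty,\max\gamma]$ and $\eta=1$ on $[0,\infty)$. Hence $A$ is symmetric and positive definite.
\end{proof}

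We set $\alpha^{(j)}=A\e_j$.

\subsection{Some useful estimates}

To treat the two cases together, we define
\begin{equation}\label{cases}
\begin{array}{llll}
\text{general case:}&W_a=x_3^+a\,,&\beta=1\,,&A=0\,;\\[2pt]
\text{periodic case:}&W_a=x_3^+a+\ep V_a(x/\ep)\,,&\beta=0\,,&A\text{ as above}\,.
\end{array}
\end{equation}
The first line may be used for any $\gamma$, periodic or not.

\begin{lemma}\label{lem.W}
Let $r\ge\ep$. In both cases $W_a$ is a flow in $Q_r$ with source $\beta F_a$, and
\begin{gather}
\|\nabla(W_a-x_3^+a)\|_r\le C(\ep/r)^{\frac12}|a|\,,\label{W1}\\
\Big(r^{-3}\int_{S_r}|W_a-x_3a-\ep Aa|^2\Big)^{\frac12}\le C\ep^{\frac32}r^{-\frac12}|a|\,.\label{W2}
\end{gather}
\end{lemma}

\begin{proof}
On $S_r$, the function $x_3^+-x_3$ is bounded by $\ep$ and supported in a set of volume $4\ep r^2$. This settles the general case.

In the periodic case, let $\varphi\in C^\infty_{0,\sigma}(\{y_3>\gamma(y')\})$. The sum of the translates of $\varphi$ by $2\pi\Z^2$ belongs to $X$. Inserting it in \eqref{cell} and rescaling, we see that $\ep V_a(x/\ep)$ is a flow with source $-F_a$. Moreover, $\int_{S_r}f(x/\ep)\dd x\le C\ep r^2\int_\Pi f$ for every periodic $f\ge0$. The choices $f=|\nabla V_a|^2$ and $f=|V_a-Aa|^2$ give \eqref{W1} and \eqref{W2}.
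\end{proof}

\section{Regularity for the Stokes equations}\label{sec.stokes}

\subsection{Comparison with a flat wall}

Fix once and for all a smooth convex domain $G$ with $Q^+_{1/2}\subset G\subset Q^+_{3/4}$. For $\ep\le\frac14$ put $G_\ep=G-\ep\e_3$. Then $G_\ep\subset Q_1$ and $G\subset Q_1\cap\Omega^\ep$.

Let $v$ be a flow in $Q_1$ with source $F$. Let $w$ minimize the Dirichlet energy in $v+H^1_{0,\sigma}(G_\ep)$, so that
\begin{equation}\label{w}
\int\nabla w\cdot\nabla\varphi=0\quad\text{for all }\varphi\in H^1_{0,\sigma}(G_\ep)\,,\qquad\|\nabla w\|_{L^2(G_\ep)}\le\|\nabla v\|_{L^2(Q_1)}\,.
\end{equation}
Like $v$, the field $w$ vanishes on the part of $\partial G_\ep$ lying in $\{x_3=-\ep\}$. The following lemma is the key step.

\begin{lemma}\label{lem.dual}
We have $\|v-w\|_{L^2(G_\ep)}\le C\big(\ep^{\frac12}\|\nabla v\|_1+\|F\|_1\big)$.
\end{lemma}

\begin{proof}
Put $d=\|v-w\|_{L^2(G_\ep)}$. Let $\zeta\in H^1_{0,\sigma}(G_\ep)$ be the solution in (F2) on $G_\ep$ with $f=v-w$. Then $\|\zeta\|_{H^2(G_\ep)}\le Cd$, with $C$ independent of $\ep$ because $G_\ep$ is a translate of $G$.

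The translate $\zeta^\ep=\zeta(\cdot-\ep\e_3)$ belongs to $H^1_{0,\sigma}(G)$, so it is admissible in \eqref{flow}. Using in turn the equations for $\zeta$, $w$ and $v$, we get
\begin{equation}\label{dual}
d^2=\int\nabla(v-w)\cdot\nabla\zeta=\int\nabla v\cdot\nabla\zeta
=\int\nabla v\cdot\nabla(\zeta-\zeta^\ep)+\int F\cdot\nabla\zeta^\ep\,.
\end{equation}
It therefore suffices to prove that $\|\nabla(\zeta-\zeta^\ep)\|_{L^2(\R^3)}\le C\ep^{\frac12}d$.

Extend $\nabla\zeta|_{G_\ep}$ to a function $h$ on $\R^3$ with $\|h\|_{H^1(\R^3)}\le Cd$. Then
\[
\nabla(\zeta-\zeta^\ep)=\one_G\,\big(h-h(\cdot-\ep\e_3)\big)+(\one_{G_\ep}-\one_G)\,h\,.
\]
The first term has $L^2$ norm at most $\ep\|\partial_3h\|_{L^2(\R^3)}$. By convexity, the symmetric difference of $G$ and $G_\ep$ meets each vertical line in a set of length at most $2\ep$. So the squared $L^2$ norm of the second term is at most
\[
2\ep\int_{\R^2}\sup_{x_3}|h(x',x_3)|^2\dd x'\le2\ep\|h\|_{H^1(\R^3)}^2\,.\qedhere
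\]
\end{proof}

\subsection{Approximation by a shear flow}

\begin{proposition}\label{prop.step}
Let $\theta\in(0,\frac1{16}]$ and $\ep\le\theta r$. If $v$ is a flow in $Q_r$ with source $F$, there is $b\in\R^2$ such that $|b|\le C\|\nabla v\|_r$ and
\[
\|\nabla(v-x_3^+b)\|_{\theta r}\le C\theta\|\nabla v\|_r+C\theta^{-\frac52}\big((\ep/r)^{\frac12}\|\nabla v\|_r+\|F\|_r\big)\,.
\]
The constant $C$ does not depend on $\theta$.
\end{proposition}

\begin{proof}
By scaling we may take $r=1$. Let $w$ be as in \eqref{w}. By (F3), its $C^2$ norm on $Q^+_{1/4}-\ep\e_3$ is at most $C\|\nabla v\|_1$. This set contains $S_{2\theta}$, since $2\theta+\ep<\frac14$.

Put $b=\partial_3w(-\ep\e_3)$, so that $|b|\le C\|\nabla v\|_1$. At the point $-\ep\e_3$, the field $w$ and its horizontal derivatives vanish. Since $\nabla\cdot w=0$, it follows that $b_3=0$. By Taylor's formula,
\[
|w-x_3^+b|\le|w-(x_3+\ep)b|+\ep|b|\le C(\theta^2+\ep)\|\nabla v\|_1\qquad\text{on }S_{2\theta}\,.
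\]
On the rest of $Q_{2\theta}$, both $v$ and $x_3^+b$ are zero. Hence, by Lemma \ref{lem.dual},
\[
\|v-x_3^+b\|_{2\theta}\le C\theta^2\|\nabla v\|_1+C\theta^{-\frac32}\big(\ep^{\frac12}\|\nabla v\|_1+\|F\|_1\big)\,.
\]
Now $v-x_3^+b$ is a flow with source $F-F_b$, and by \eqref{Fa},
\[
\|F-F_b\|_{2\theta}\le C\theta^{-\frac32}\big(\|F\|_1+\ep^{\frac12}\|\nabla v\|_1\big)\,.
\]
Lemma \ref{lem.cacc}, applied in $Q_{2\theta}$ with $\lambda=0$, gives the result.
\end{proof}

\section{Proof of the main results}\label{sec.main}

If $r>\frac14$, the left-hand sides of \eqref{lip}, \eqref{poly1} and \eqref{poly2} are at most $r^{-\frac32}M\le8M$, and there is nothing to prove. We therefore assume that $\ep\le r\le\frac14$.

Let $u$ be the extension of $u^\ep$ by zero below the wall. It is a flow in $Q_{1/2}$ with source $u\otimes u$, and $\|u\|_{1/2}\le2M$. For $\rho\le\frac14$ put $E(\rho)=\|\nabla u\|_\rho$. By Lemma \ref{lem.cacc} and the inclusion $Q_\rho\subset Q_{1/4}$,
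\begin{equation}\label{K}
K:=E(\tfrac14)\le C(M+M^3)\,,\qquad E(\rho)\le(4\rho)^{-\frac32}K\,.
\end{equation}

\subsection{Decay of the excess}

In either case of \eqref{cases}, define
\[
H(\rho)=\min_{a\in\R^2}\|\nabla(u-W_a)\|_\rho\,.
\]
The minimum is attained by orthogonal projection in $L^2(Q_\rho)$. Thus a minimizer $a$ satisfies
\begin{equation}\label{proj}
H(\rho)\le E(\rho)\,,\qquad\|\nabla W_a\|_\rho\le E(\rho)\,.
\end{equation}

\begin{lemma}\label{lem.excess}
Let $\mu\in(0,1)$. There are $0<\kappa\le\theta\le\frac1{16}$, depending only on $L$ and $\mu$, with the following property. If $\ep/\kappa\le\rho\le\frac14$, then the minimizer for $H(\rho)$ satisfies $|a|\le2E(\rho)$, and
\begin{equation}\label{excess}
H(\theta\rho)\le\tfrac12\theta^\mu H(\rho)+C\big(\beta(\ep/\rho)^{\frac12}+\rho^2E(\rho)\big)E(\rho)\,.
\end{equation}
\end{lemma}

\begin{proof}
If $\kappa$ is small, then $\|\nabla W_a\|_\rho\ge|a|/2$ by \eqref{W1}, and so $|a|\le2E(\rho)$ by \eqref{proj}. The field $v=u-W_a$ is a flow in $Q_\rho$ with source $F=u\otimes u-\beta F_a$. We have $\|\nabla v\|_\rho=H(\rho)$ and, by \eqref{sob} and \eqref{Fa},
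\[
\|F\|_\rho\le C\big(\beta(\ep/\rho)^{\frac12}+\rho^2E(\rho)\big)E(\rho)\,.
\]
Let $b$ be given by Proposition \ref{prop.step}, so that $|b|\le CH(\rho)$. Since $u-W_{a+b}=v-W_b$, that proposition and \eqref{W1} give
\begin{align*}
H(\theta\rho)&\le\|\nabla(v-x_3^+b)\|_{\theta\rho}+\|\nabla(W_b-x_3^+b)\|_{\theta\rho}\\
&\le C_1\big(\theta+\theta^{-\frac52}\kappa^{\frac12}\big)H(\rho)+C_1\theta^{-\frac52}\|F\|_\rho\,,
\end{align*}
where $C_1$ depends only on $L$. Choose first $\theta$ and then $\kappa$ so that $C_1\theta$ and $C_1\theta^{-\frac52}\kappa^{\frac12}$ are both at most $\theta^\mu/4$.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Put $\Lambda=M+M^{12}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{sob} and the inclusion $B^\ep_{r,+}\subset Q_r$, it is enough to show that
\begin{equation}\label{grad}
E(r)\le C\Lambda\qquad\text{for }\ep\le r\le\tfrac14\,.
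\end{equation}
We use the general case $W_a=x_3^+a$, with $\mu=\frac12$. Let $\ep/\kappa\le\rho\le\frac14$, and let $a$ be the minimizer for $H(\rho)$. The norm $\|\nabla W_a\|_\rho$ does not depend on $\rho$, so \eqref{proj} gives
\[
E(\theta\rho)\le\|\nabla W_a\|_{\theta\rho}+\|\nabla(u-W_a)\|_{\theta\rho}\le E(\rho)+\theta^{-\frac32}H(\rho)\,.
\]
We add $2\theta^{-\frac32}$ times \eqref{excess}, and we use $\rho^2E(\rho)\le K\rho^{\frac12}$, which follows from \eqref{K}. For $N=E+2\theta^{-\frac32}H$ this yields
\begin{equation}\label{mult}
N(\theta\rho)\le\Big(1+C(\ep/\rho)^{\frac12}+CK\rho^{\frac12}\Big)N(\rho)\,.
\end{equation}

Let $r_0=\frac14(1+K)^{-2}$ and $r_j=\theta^jr_0$. By \eqref{K},
\[
E(\rho)\le CK(1+K)^3\le C\Lambda\qquad\text{for }\kappa r_0\le\rho\le\tfrac14\,.
\]
So we may assume that $r\le\kappa r_0$. Choose $k\ge0$ with $r_{k+1}<r/\kappa\le r_k$. For $0\le j\le k$ we have $\ep/\kappa\le r_j$, $\ep/r_j\le\theta^{k-j}$ and $Kr_j^{1/2}\le\theta^{j/2}$. Iterating \eqref{mult}, we obtain
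\[
E(r_k)\le N(r_0)\prod_{j=0}^{k-1}\Big(1+C\theta^{\frac{k-j}2}+C\theta^{\frac j2}\Big)\le CN(r_0)\le CE(r_0)\le C\Lambda\,.
\]
Since $r\le r_k\le r/(\kappa\theta)$, we have $E(r)\le CE(r_k)$, and \eqref{grad} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the general case of \eqref{cases} for (i) and the periodic case for (ii). Put $\psi(\rho)=\rho^\mu+\beta(\ep/\rho)^{\frac12}$. We claim that there is $a\in\R^2$ with
\begin{equation}\label{claim}
\Big(r^{-3}\int_{S_r}|u-x_3a-\ep Aa|^2\Big)^{\frac12}\le\mathcal E:=C(\Lambda+\Lambda^2)\big(r\psi(r)+\ep^{\frac32}r^{-\frac12}\big)\,.
\end{equation}
If $r>\kappa/4$, this holds with $a=0$ by \eqref{sob} and \eqref{grad}. Otherwise let $r_j=\theta^j/4$, and choose $k\ge0$ with $r_{k+1}<r/\kappa\le r_k$. Since $\psi(\theta\rho)\ge\theta^\mu\psi(\rho)$, the estimates \eqref{excess} and \eqref{grad} give
\[
\frac{H(r_{j+1})}{\psi(r_{j+1})}\le\frac12\,\frac{H(r_j)}{\psi(r_j)}+C(\Lambda+\Lambda^2)\qquad\text{for }0\le j<k\,.
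\]
Also $H(r_0)/\psi(r_0)\le4K\le C\Lambda$. Hence $H(r_k)\le C(\Lambda+\Lambda^2)\psi(r_k)$. Let $a$ be the minimizer for $H(r_k)$, so that $|a|\le2E(r_k)\le C\Lambda$. Since $r\le r_k\le Cr$, we deduce from \eqref{sob} that
\[
\|u-W_a\|_r\le CrH(r_k)\le C(\Lambda+\Lambda^2)\,r\psi(r)\,.
\]
Together with \eqref{W2}, this proves \eqref{claim}.

It remains to replace $a$ by $c=(c^\ep_{r,1},c^\ep_{r,2})$. The linear functional \eqref{coef} takes the value $a$ on $x_3a+\ep Aa$, and its norm on $L^2(Q_r^+)$ is $\sqrt3\,r^{-\frac52}$. Therefore $|c-a|\le\sqrt3\,\mathcal E/r$, and
\[
|x_3(c-a)+\ep A(c-a)|\le2\sqrt3\,\mathcal E\qquad\text{on }S_r\,.
\]
So \eqref{claim} holds with $c$ in place of $a$, with a larger constant. Recall that $B^\ep_{r,+}\subset S_r$ has volume $4r^3$, and note that $\Lambda+\Lambda^2\le C(M+M^{24})$. For $\beta=0$ we obtain \eqref{poly2}. For $\beta=1$ we obtain \eqref{poly1}, because $\ep^{\frac32}r^{-\frac12}\le\ep^{\frac12}r^{\frac12}$.
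\end{proof}

\appendix

\section{Caccioppoli inequality}\label{app}

\begin{proof}[Proof of Lemma \ref{lem.cacc}]
The scaling $v\mapsto r^{-1}v(r\,\cdot)$ changes $\lambda$ into $\lambda r^2$, so we may take $r=1$ and $\ep\le\frac12$. Put
\[
m=\|v\|_{L^2(Q_1)}\,,\qquad f=\|F\|_{L^2(Q_1)}\,,\qquad e(s)=\|\nabla v\|_{L^2(Q_s)}\,.
\]
For $s\in[\frac12,1)$ let $\delta=\frac12(1-s)$ and $t=s+\delta$. Take $\phi\in C_0^\infty(Q_t)$ with $0\le\phi\le1$, $\phi=1$ on $Q_s$, and $|\nabla\phi|\le C/\delta$.

The function $v\cdot\nabla\phi=\nabla\cdot(\phi v)$ has zero mean on $D=Q_t\cap\Omega^\ep$. By (F1) it equals $\nabla\cdot z$ for some $z\in H^1_0(D)^3$ with $\|\nabla z\|_{L^2}\le Cm/\delta$. Then $\varphi=\phi v-z$ belongs to $H^1_{0,\sigma}(D)$, and
\[
\nabla\varphi=\phi\nabla v+R\,,\qquad R=v\otimes\nabla\phi-\nabla z\,,\qquad\|R\|_{L^2}\le Cm/\delta\,.
\]
Since $\nabla\cdot v=0$, we have $\int\phi\,(v\otimes v)\cdot\nabla v=-\frac12\int|v|^2\,v\cdot\nabla\phi$. Testing the equation with $\varphi$ therefore gives
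\[
\int\phi|\nabla v|^2=\int(F+\lambda\,v\otimes v-\nabla v)\cdot R+\int\phi\,F\cdot\nabla v-\frac\lambda2\int|v|^2\,v\cdot\nabla\phi\,.
\]
All the integrands vanish outside $Q_t$. By the H\"older inequality and \eqref{sob}, $\|v\|_{L^4(Q_t)}^2\le Cm^{\frac12}e(t)^{\frac32}$. With the Young inequality we get
\begin{align*}
e(s)^2&\le\frac{Cm}{\delta}\Big(f+\lambda m^{\frac12}e(t)^{\frac32}+e(t)\Big)+f\,e(t)\\
&\le\frac1{32}\,e(t)^2+\frac{C}{\delta^4}\big(m^2+f^2+\lambda^4m^6\big)\,.
\end{align*}
Multiply by $(1-s)^4=16\delta^4=16(1-t)^4$. The finite quantity $T=\sup_{1/2\le s<1}(1-s)^4e(s)^2$ then satisfies
\[
T\le\tfrac12T+C\big(m^2+f^2+\lambda^4m^6\big)\,.
\]
Since $e(\frac12)^2\le16T$, the lemma follows.
\end{proof}

\end{document}
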